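# Cauchy-characteristic matching in full general relativity: Well-posedness and a damped interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchy-characteristic matching (CCM) has been run successfully on binary black hole mergers. It has not been known whether the coupled equations are well posed, or whether returning only $\Psi_0$ to the Cauchy side produces a solution of Einstein's equations. We study both questions for the nonlinear vacuum equations, without symmetry or smallness assumptions. The only obstruction to exactness is a jump of the shear across the worldtube. The existing scheme amplifies this jump: on Schwarzschild spacetime, with worldtube radius $R$, it admits spurious waveforms growing as $e^{Mu/R^2}$. We give two algebraic modifications after which the jump decays exactly as $e^{-\kappa t}$, at any chosen rate $\kappa$. For smooth compatible data, the modified system has a unique local solution out to null infinity. This solution is isometric to the infinite-domain spacetime and depends stably on it.

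## I. Introduction

Gravitational-wave astronomy relies on numerical waveforms from binary black hole (BBH) mergers. Most are computed on a finite domain, whose artificial boundary distorts backscattered radiation and late-time tails [1]. Cauchy-characteristic matching (CCM) replaces this boundary by a characteristic evolution reaching future null infinity $\mathscr I^+$ [2].

Ma *et al.* [3] constructed a three-dimensional CCM algorithm in which a generalized harmonic (GH) interior receives only the Weyl scalar $\Psi_0$ from a Bondi-Sachs exterior. Reference [4] applied it to nine BBH systems, observed convergence, and resolved their tails. That work left open how this success can be reconciled with the weak hyperbolicity of Bondi-like gauges, and what role matching only two degrees of freedom plays in stability.

The existing theory does not decide these questions. Giannakopoulos *et al.* [5,6] identified the weak hyperbolicity, traced it to the gauge, and showed in model problems that the natural norms on the two sides are incompatible. Gundlach [7] obtained an energy estimate for the exterior linearized about Schwarzschild. Santos [8] extended it to general backgrounds and proved nonlinear existence and uniqueness near the intersection of the initial cone and the worldtube. Both results take the worldtube data as prescribed, so they exclude the feedback that defines CCM. Related work treats the constraints on a worldtube [9] and the junction of two characteristic regions [10]. We know of no previous well-posedness theorem for nonlinear CCM without symmetry.

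In this paper, we treat the coupled nonlinear system. We derive a closed equation for the mismatch between the two sides, show that the scheme of Refs. [3,4] makes it grow, and modify the scheme so that it decays. When the mismatch vanishes, the two metrics form one smooth vacuum spacetime. CCM then reduces to a problem for the coordinates and the position of the worldtube, which we solve using the hierarchical Sommerfeld conditions of Kreiss, Reula, Sarbach, and Winicour [11]. Transferring well-posedness between gauges is a classical idea. The new steps are the interface equation and the reduction of the two-way coupling to a gauge problem.

The paper is arranged as follows. Section II formulates CCM and the modifications. Section III analyzes the interface, and Sec. IV proves well-posedness. Section V constructs the growing mode, and Sec. VI discusses the scope of the results. The energy estimates are in the appendices.

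Greek indices label spacetime components, and $A,B,\ldots$ label angular components. Angle brackets denote the symmetric trace-free part. Superscripts $-$ and $+$ refer to the Cauchy and characteristic sides, and $[Y]=Y^+-Y^-$.

## II. Summary of CCM

### A. The two evolutions

The Cauchy domain is $[0,T]\times\mathcal B$, where $\mathcal B$ is a ball from which black-hole interiors may be excised. The slices of constant $t$ are spacelike, and the excision boundaries are spacelike outflow boundaries. As in Ref. [4], the timelike outer boundary $\mathcal T$ is also the matching worldtube. Its cuts $S_t$ have outgoing null normal $l$, normalized by $g(l,\partial_t)=-1$.

We use the second-order form of the GH equations [12],

$$
R_{\mu\nu}=\nabla_{(\mu}C_{\nu)},\qquad C^\mu=H^\mu(x,g)-\Box x^\mu . \tag{1}
$$

Damping terms linear in $C_\mu$ may be added. The initial data satisfy the Einstein constraints and $C_\mu=0$. The constraint and gauge boundary conditions are

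$$
l^\alpha\nabla_\alpha C_\mu=0,\qquad l^\alpha l^\mu\partial_\alpha g_{\mu\rho}=G_\rho(x,g). \tag{2}
$$

The functions $H^\mu$ and $G_\rho$ are smooth and otherwise arbitrary. This covers the damped harmonic gauge and the Sommerfeld gauge conditions of Ref. [13], taken without an additional time derivative.

By the Bianchi identity, $C_\mu$ obeys a linear homogeneous wave equation with zero initial data. The first condition in Eq. (2) and Lemma 2 in Appendix A give $C_\mu=0$. Thus $g^-$ is a vacuum metric, whatever the two remaining, physical, boundary conditions are.

The exterior metric is

$$
g^+=-e^{2\beta}\frac Vr\,du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu), \tag{3}
$$

where $\det h_{AB}=\det q_{AB}$ and $q_{AB}$ is the unit-sphere metric. The tensor $h_{AB}$ is prescribed on the initial cone $\mathcal N_0=\{u=0\}$. The characteristic system imposes only the main equations,

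$$
R_{rr}=R_{rA}=R_{AB}=0 . \tag{4}
$$

The other Einstein equations must therefore be proved.

### B. Worldtube data

On either side of $\mathcal T$, let $\lambda$ be the affine parameter along the null geodesics with initial tangent $l$. Set $\lambda=0$ and $u=t$ on $\mathcal T$, and keep $u$ and $x^A$ constant along the geodesics. Then

$$
g=-F\,du^2-2\,du\,d\lambda+\gamma_{AB}(dx^A-b^Adu)(dx^B-b^Bdu). \tag{5}
$$

The vector $\xi=\partial_u+b^A\partial_A$ is tangent to $\mathcal T$ and normal to its cuts, with $g(\xi,\xi)=-F<0$. Angular indices are moved with $\gamma_{AB}$, whose connection is $D_A$. We define

$$
\begin{aligned}
\chi_{AB}&=\tfrac12\partial_\lambda\gamma_{AB}=\tfrac12\theta\gamma_{AB}+\sigma_{AB}, &\qquad \zeta_A&=\tfrac12\gamma_{AB}\partial_\lambda b^B,\\
K_{AB}&=\tfrac12(\partial_u+\mathcal L_b)\gamma_{AB}, & \nu&=\partial_\lambda F-\operatorname{tr}K,\\
w_{AB}&=R_{\lambda A\lambda B}=-\partial_\lambda\chi_{AB}+\chi_A{}^C\chi_{CB}.
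\end{aligned} \tag{6}
$$

Here $\theta$, $\sigma_{AB}$, and $\zeta_A$ are the expansion, shear, and torsion. Since $R_{\lambda\lambda}=0$ on both sides, $w_{AB}$ is trace-free. It is the tensor form of $\Psi_0$. The identity $\partial_\lambda F=2g(\nabla_\xi\xi,l)$ shows that $\nu^-$ involves only first derivatives of the Cauchy metric.

The Bondi radius is $r=(\det\gamma/\det q)^{1/4}$. Put $a_A=(2/\theta)\,\partial_A\ln r$, with the derivative taken at fixed $\lambda$. Comparing the inverses of Eqs. (3) and (5) gives

$$
e^{-2\beta}=\partial_\lambda r=\frac{r\theta}2,\qquad U^A=b^A-a^A,\qquad
e^{-2\beta}\frac Vr=F(\partial_\lambda r)^2-2\,\xi(r)\,\partial_\lambda r+|Dr|^2 .
$$

Passing $r,h_{AB},\beta,U^A,V$ to the exterior is therefore equivalent to

$$
[\gamma_{AB}]=[b^A]=[F]=[\theta]=0 . \tag{7}
$$

The hierarchy needs one more datum, $Q_A=\gamma_{AB}\partial_\lambda U^B$. Differentiating $U^A$ and using $\partial_\lambda\theta=-|\chi|^2$, we find

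$$
Q_A=2\zeta_A+\partial_A\ln\frac r\theta+2\sigma_{AB}a^B-\frac{|\sigma|^2}{\theta}a_A . \tag{8}
$$

The shear is not passed, because the exterior evolves its own value $\sigma^+_{AB}=\frac12r^2e^{-2\beta}\partial_rh_{AB}$. We call

$$
\Sigma_{AB}=[\sigma_{AB}]
$$

the *mismatch*.

### C. Three schemes

The *standard scheme* [3,4,14] evaluates Eq. (8) entirely from Cauchy data and imposes $w^-=w^+$.

Our first modification is to use $\sigma^+$ in Eq. (8), while still taking $\zeta_A$ from the Cauchy side. This enforces $[\zeta_A]=0$ and defines the *torsion scheme*. It coincides with the standard scheme when $r$ is constant on each cut.

The *damped scheme* also replaces the physical boundary condition by

$$
w^-_{AB}=w^+_{AB}-\frac{\nu^-+2\kappa}{F}\,\Sigma_{AB}-\frac{[\,|\sigma|^2]}{\theta}\,\sigma^+_{AB}, \tag{9}
$$

where $\kappa>0$ is a constant. The idea is that of constraint damping [15], applied at the interface. Both modifications are algebraic in available quantities and vanish when $\Sigma=0$.

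| Scheme | Passed outward, besides Eq. (7) | Physical boundary condition |
|---|---|---|
| Standard | $[Q_A]=0$ | $[w_{AB}]=0$ |
| Torsion | $[\zeta_A]=0$ | $[w_{AB}]=0$ |
| Damped | $[\zeta_A]=0$ | Eq. (9) |

A *solution* of a scheme is a pair $(g^-,g^+)$, each smooth up to $\mathcal T$, that satisfies Eqs. (1), (2), (4), (7) and the corresponding row of the table. We require $\theta>0$. We also require $r^{-2}g^+$ to extend to $1/r=0$ as a smooth Lorentzian metric in the coordinates $(u,1/r,x^A)$.

## III. Dynamics of the interface

### A. Evolution of the mismatch

Let $\mathcal K$ be the Gauss curvature of $\gamma_{AB}$, and let $\underline\chi=K-\frac12F\chi$ be the second fundamental form along the ingoing null normal $\xi-\frac12Fl$. The Ricci components of Eq. (5) have the standard form (see, e.g., [16])

$$
\begin{aligned}
R_{\lambda\lambda}&=-\partial_\lambda\theta-|\chi|^2,\\
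R_{\lambda A}&=(\partial_\lambda+\theta)\zeta_A+D^B\chi_{AB}-D_A\theta,\\
R_{AB}&=\mathcal K\gamma_{AB}+2(\partial_u+\mathcal L_b)\chi_{AB}-\partial_\lambda(F\chi_{AB})
+\theta\underline\chi_{AB}+(\operatorname{tr}\underline\chi)\chi_{AB}\\
&\quad-4\chi_{(A}{}^C\underline\chi_{B)C}+2D_{(A}\zeta_{B)}-2\zeta_A\zeta_B .
\end{aligned} \tag{10}
$$

All three vanish on both sides, since Eq. (4) says that the pullback of the Ricci tensor to each cone is zero.

For a symmetric tensor define $\dot Y_{AB}=(\partial_u+\mathcal L_b)Y_{AB}-2K_{(A}{}^CY_{B)C}$. Since $\dot\gamma_{AB}=0$, the dot commutes with traces, and $\xi(|Y|^2)=2Y\cdot\dot Y$. Substitute $\partial_\lambda\chi=\chi^2-w$ in Eq. (10) and use the Cayley-Hamilton identity $\chi^2-\theta\chi=(\frac12|\sigma|^2-\frac14\theta^2)\gamma$. The result is

$$
R_{AB}=\Big(\mathcal K+\tfrac12F|\sigma|^2-\tfrac14F\theta^2\Big)\gamma_{AB}+2\dot\chi_{AB}-\nu\chi_{AB}+\theta K_{AB}+Fw_{AB}+2D_{(A}\zeta_{B)}-2\zeta_A\zeta_B .
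$$

Its trace and trace-free parts give

$$
\nu\theta-F|\sigma|^2=2\mathcal K-\tfrac12F\theta^2+2\xi(\theta)+\theta\operatorname{tr}K+2D^A\zeta_A-2|\zeta|^2, \tag{11}
$$

$$
2\dot\sigma_{AB}-\nu\sigma_{AB}+Fw_{AB}=-\theta K_{\langle AB\rangle}-2D_{\langle A}\zeta_{B\rangle}+2\zeta_{\langle A}\zeta_{B\rangle}. \tag{12}
$$

**Theorem 1.** *Every solution of the damped scheme satisfies*

$$
\dot\Sigma_{AB}=-\kappa\Sigma_{AB},\qquad \max_{S_t}|\Sigma|=e^{-\kappa t}\max_{S_0}|\Sigma| . \tag{13}
$$

*Every solution of the torsion scheme satisfies*

$$
\xi(|\Sigma|^2)=\bar\nu\,|\Sigma|^2+\frac{2F}{\theta}(\bar\sigma\cdot\Sigma)^2, \tag{14}
$$

*where a bar denotes the average of the two sides. In both schemes, $\Sigma=0$ on $S_0$ implies $\Sigma=0$ on $\mathcal T$.*

*Proof.* The right-hand sides of Eqs. (11) and (12) contain only $\gamma,b,F,\theta,\zeta$ and their derivatives along $\mathcal T$. None of these jumps. Hence

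$$
[\nu]=\frac F\theta[\,|\sigma|^2],\qquad 2\dot\Sigma=[\nu\sigma]-F[w]. \tag{15}
$$

Because $[\nu\sigma]=\nu^-\Sigma+[\nu]\sigma^+$, Eq. (9) reads $F[w]=[\nu\sigma]+2\kappa\Sigma$. This gives $\dot\Sigma=-\kappa\Sigma$. The flow of $\xi$ maps $S_0$ onto $S_t$ in time $t$, which proves Eq. (13).

If instead $[w]=0$, write $[\nu\sigma]=\bar\nu\Sigma+[\nu]\bar\sigma$ and $[\,|\sigma|^2]=2\bar\sigma\cdot\Sigma$. Contracting Eq. (15) with $\Sigma$ gives Eq. (14). The last assertion follows from Grönwall's inequality along $\xi$. ∎

On a sphere of radius $R$ in Schwarzschild spacetime, $\nu=2M/R^2>0$. The last term of Eq. (14) is nonnegative, so matching $\Psi_0$ alone amplifies a mismatch wherever $\bar\nu>0$.

The damped scheme also tolerates errors in the returned data. If Eq. (9) holds only up to an error $\epsilon_{AB}$, the same calculation gives a bound uniform in time:

$$
\max_{S_t}|\Sigma|\le e^{-\kappa t}\max_{S_0}|\Sigma|+\frac{\sup_{\mathcal T}F|\epsilon|}{2\kappa}.
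$$

### B. Exactness

**Theorem 2.** *Let a solution of any of the three schemes have $\Sigma=0$ on $\mathcal T$. Then $g^-$ and $g^+$ join, in the coordinates of Eq. (5), to a single $C^\infty$ metric satisfying all the vacuum Einstein equations.*

*Proof.* When $\Sigma=0$, Eq. (8) makes $[Q_A]=0$ equivalent to $[\zeta_A]=0$. Equation (11) then gives $[\nu]=0$. Thus $\gamma,b,F$ and their first $\lambda$-derivatives are continuous.

Suppose their $\lambda$-derivatives are continuous through order $n\ge1$. The only second $\lambda$-derivatives in $R_{AB}$ and $R_{\lambda A}$ are $-\frac12F\partial_\lambda^2\gamma_{AB}$ and $\frac12\gamma_{AB}\partial_\lambda^2b^B$. Applying $\partial_\lambda^{n-1}$ and taking jumps gives

$$
[\partial_\lambda^{n+1}\gamma_{AB}]=0,\qquad[\partial_\lambda^{n+1}b^A]=0 .
$$

Equation (11) contains at most one $\lambda$-derivative of each field, and $\partial_\lambda F$ appears only through $\theta\,\partial_\lambda F$. Applying $\partial_\lambda^n$ therefore gives $\theta[\partial_\lambda^{n+1}F]=0$. By induction, the metric is smooth across $\mathcal T$.

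Since $g^-$ is vacuum, the full Ricci tensor of $g^+$ now vanishes on $\mathcal T$. Given Eq. (4), the contracted Bianchi identities imply [17]

$$
\theta R_{u\lambda}=0,\qquad \partial_\lambda(r^2R_{uA})=0,
$$

and, once $R_{uA}=0$, also $\partial_\lambda(r^2R_{uu})=0$. These components therefore vanish throughout the exterior. ∎

Theorems 1 and 2 hold for as long as the solution exists. Neither uses the gauge boundary condition, so exactness does not require matching the gauge degrees of freedom.

### C. The standard transfer of $Q_A$

In the standard scheme, Eq. (8) gives

$$
[\zeta_A]=-\Sigma_{AB}a^B+\frac{[\,|\sigma|^2]}{2\theta}a_A .
$$

The jump of Eq. (12) then contains angular derivatives of $\Sigma$. Linearize about an exact solution, at a point where $\sigma=0$. Up to undifferentiated terms,

$$
\dot\Sigma_{AB}=a^CD_{\langle A}\Sigma_{B\rangle C}.
$$

Take an orthonormal frame and $m=(1,i)/\sqrt2$. For $\Sigma_{AB}m^Am^B\propto e^{st+ik\cdot x}$, the principal symbol gives

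$$
s+ib\cdot k=i(k\cdot m)(a\cdot\bar m),\qquad \operatorname{Re}s=\tfrac12(k_1a_2-k_2a_1). \tag{16}
$$

If $r$ varies over the cut, this rate is unbounded in $k$, and the mismatch equation is not even weakly hyperbolic. Our first modification removes this term.

## IV. Well-posedness

### A. Data and the reference spacetime

The data are $(g,\partial_tg)$ on $\mathcal B_0=\{0\}\times\mathcal B$ and $h_{AB}$ on $\mathcal N_0$. Equation (1) determines the Taylor series of the interior metric at $t=0$. We call smooth data *admissible* if they meet the requirements of Sec. II at $t=0$ and the following conditions.

1. This Taylor series satisfies the gauge condition in Eq. (2) at $S_0$ to all orders.
2. The radial Taylor series of $h_{AB}$ at $S_0$ equals the one induced by the interior series. In particular, $\Sigma=0$ on $S_0$.
3. The tensor $h_{AB}$ is smooth and nondegenerate up to $1/r=0$ and satisfies the no-logs condition: the trace-free part of its $1/r^2$ coefficient vanishes.

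These are the usual corner and peeling conditions. By Theorem 2, every solution without a mismatch has admissible data.

We use three known results about the vacuum equations *without* a timelike boundary.

- **(E1)** Smooth constrained data on a spacelike hypersurface have a smooth development, locally unique up to isometry [18].
- **(E2)** Smooth vacuum characteristic data on two transversely intersecting null hypersurfaces have a smooth development in a future neighborhood of their union, locally unique up to isometry [19,20].
- **(E3)** Under condition 3, that development has a smooth piece of $\mathscr I^+$ on which $\mathcal N_0$ ends transversely. No smallness is needed [20,21].

Apply (E1) to $\mathcal B_0$. Then apply (E2) and (E3) to $\mathcal N_0$ and the ingoing null boundary of the first development. The two pieces join smoothly, because transverse derivatives on their common boundary obey the same transport equations and agree at $S_0$ by condition 2. We call the result the *reference spacetime* $(\hat{\mathcal M},\hat g)$. It is the infinite-domain solution that CCM is meant to compute.

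**Theorem 3.** *For admissible data of any size, there is a $T>0$ for which the following statements hold.*

*(i) The three schemes have a common solution on $[0,T]$. It is isometric to a region of the reference spacetime and has the same radiation at $\mathscr I^+$.*

*(ii) For the torsion and damped schemes, any two solutions with these data agree on their common time interval.*

*(iii) The solution depends continuously, in $C^\infty$, on the reference spacetime and the gauge data. For nearby problems $T$ can be chosen uniformly, and*

$$
\|\delta g^-\|_{C^k}+\|\delta(r^{-2}g^+)\|_{C^k}\le c_k\,\|\delta\mathcal R\|_{C^{k+k_0}}, \tag{17}
$$

*with $k_0$ independent of $k$.*

Here $\mathcal R$ consists of the conformally rescaled reference metric, its conformal factor, the initial lapse and shift, $H^\mu$, and $G_\rho$. The norms extend to $\mathscr I^+$, and $c_k$ depends on $C^{k+k_0}$ bounds for the two problems. Exteriors are compared at equal values of $(u,r_{\mathcal T}/r,x^A)$, where $r_{\mathcal T}(u,x^A)$ is the worldtube radius.

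### B. The gauge problem

We seek the interior metric as $g^-=\phi^*\hat g$, for a map $\phi:[0,T]\times\mathcal B\to\hat{\mathcal M}$. The position $\phi(\mathcal T)$ of the worldtube is part of the unknown. The condition $C^\mu=0$ becomes

$$
g^{\alpha\beta}\left(\partial_\alpha\partial_\beta\phi^a+\hat\Gamma^a_{bc}\,\partial_\alpha\phi^b\partial_\beta\phi^c\right)=-H^\mu\partial_\mu\phi^a , \tag{18}
$$

where $a,b,c$ label coordinates on $\hat{\mathcal M}$. The initial slice, lapse, and shift fix $\phi$ and $\partial_t\phi$ at $t=0$.

**Lemma 1.** *For admissible data, Eq. (18) with the gauge condition in Eq. (2) has a unique smooth solution for a short time. It depends on $\mathcal R$ in a locally Lipschitz way, with a fixed loss of derivatives.*

The proof is in Appendix B.

### C. Existence and stability

Take $\phi$ from Lemma 1. For small $T$ it is an embedding. Its image lies in the reference spacetime, because the outer boundary is future timelike and the excision boundaries are outflow. The metric $g^-=\phi^*\hat g$ is vacuum and has $C_\mu=0$, so it satisfies Eqs. (1) and (2).

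Next, follow the outgoing null geodesics normal to the cuts $\phi(S_u)$. We use the rescaled metric $\tilde g=\Omega^2\hat g$, in which they reach $\mathscr I^+$ at a finite affine parameter $\tilde\lambda$. At $u=0$, they generate the compact embedded hypersurface $\overline{\mathcal N_0}$. Along each ray, $\tilde g(\partial_u,\partial_{\tilde\lambda})$ is a nonzero constant, so $\partial_u$ is transverse to $\overline{\mathcal N_0}$. By compactness, $(u,\tilde\lambda,x^A)$ are coordinates up to $\mathscr I^+$ for small $T$.

In these coordinates,

$$
1/r=\Omega\,(\det\tilde g_{AB}/\det q_{AB})^{-1/4}
$$

is smooth. Its $\tilde\lambda$-derivative is nonzero on $\overline{\mathcal N_0}$, and hence for small $u$. Thus $\hat g$ takes the form (3), with the required regularity at $\mathscr I^+$. We call this metric $g^+$.

Both $g^-$ and $g^+$ come from one smooth vacuum metric. All jumps vanish, so the pair solves every scheme. This proves (i).

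The map from $(\mathcal R,\phi)$ to $(g^-,r^{-2}g^+)$ consists of a geodesic flow on a compact interval and finitely many differentiations, compositions, and inversions of diffeomorphisms. Each operation is locally Lipschitz with a fixed loss of derivatives, and the conditions that determine $T$ are open. Together with Lemma 1, this proves (iii).

### D. Uniqueness

Consider two solutions with the same admissible data. By Theorems 1 and 2, each is a smooth vacuum development of $\mathcal B_0\cup\mathcal N_0$. By (E1) and (E2), each embeds isometrically in $\hat{\mathcal M}$ near that set. The embedding is smooth across the ingoing cone from $S_0$: the differential of an isometry is fixed by its restriction to a null hyperplane, and its higher derivatives are fixed by the connections.

The interior parts of both embeddings solve the gauge problem. By Lemma 1, they agree for $t\le\varepsilon$, for some $\varepsilon>0$. The exterior coordinates are then generated from the same cuts. Consequently, the exterior metrics agree near $(\mathcal T\cup\mathcal N_0)\cap\{u<\varepsilon\}$.

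This neighborhood could shrink as $r\to\infty$. To exclude a disagreement at large radius, use

$$
\tau=(\varepsilon-u)^{-1}+\delta\ln r,\qquad
g^{\mu\nu}\partial_\mu\tau\,\partial_\nu\tau=\frac{\delta e^{-2\beta}}{r}\left(\frac{\delta V}{r^2}-\frac2{(\varepsilon-u)^2}\right).
$$

In vacuum $\mathscr I^+$ is null, which gives $V=O(r^2)$. For small $\delta>0$, $\tau$ is therefore a time function with compact sublevel sets.

Suppose the metrics differ somewhere in $u<\varepsilon$, and let $p$ minimize $\tau$ on the closure of that set. Then $p\notin\mathcal T\cup\mathcal N_0$, and the metrics agree for $\tau\le\tau(p)$. By (E1), they are related near $p$ by an isometry that is the identity on the past side.

The radial lines are null geodesics of both metrics and come from that side. The isometry therefore preserves $u$ and $x^A$. It also preserves $\det g_{AB}$, and hence $r$. It is thus the identity near $p$, a contradiction.

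The solutions agree up to time $\varepsilon$ at all radii. Repeating the argument at the last time of agreement proves (ii). ∎

## V. A growing mode of the standard scheme

We now show that the growth in Eq. (14) is realized by solutions and reaches the waveform. The background is Schwarzschild spacetime with mass $M>0$, with Killing time $t$ normalized at infinity and worldtube $r=R>2M$. We take any $H^\mu$ and $G_\rho$ compatible with this background. Since $a_A=\sigma_{AB}=0$, the standard and torsion schemes have the same linearization.

**Theorem 4.** *For every $\ell\ge2$, the linearized standard scheme has a solution, regular at the future horizon and at $\mathscr I^+$, whose $\Psi_4$ at $\mathscr I^+$ is a nonzero $\ell$-pole proportional to $e^{Mu/R^2}$.*

*Proof.* Let $X_A$ be an odd-parity vector harmonic and $X_{AB}$ its symmetrized gradient on the unit sphere. Write

$$
h_{AB}=q_{AB}+JX_{AB},\qquad U^A=Uq^{AB}X_B,\qquad \psi=r^3U',
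$$

where a prime denotes $\partial_r$. Put $F=1-2M/r$ and $\mu=(\ell-1)(\ell+2)$. The only nontrivial main equations are $R_{\lambda A}=0$ and Eq. (12):

$$
(r\psi)'=\frac\mu2r^2J',\qquad
\mathcal E\equiv2\partial_u(rJ)'-\frac{(Fr^2J')'}r+\frac{2(r^2U)'}r=0 . \tag{19}
$$

Eliminating $J'$ with the first equation gives the identity

$$
\frac\mu2r^2\mathcal E'=(r^2L\psi)',\qquad
L\psi=2\partial_u\psi'-(F\psi')'+\mathcal V\psi,\qquad
\mathcal V=\frac{\ell(\ell+1)}{r^2}-\frac{6M}{r^3}. \tag{20}
$$

Here $L$ is the Regge-Wheeler operator, and $\psi$ is a constant multiple of the gauge-invariant odd-parity master function [22]. Since $w_{AB}=-(r\psi)''X_{AB}/\mu$, the matching conditions are

$$
[J]=[U]=[\psi]=[(r\psi)'']=0 . \tag{21}
$$

*The radial function.* Set $s=M/R^2$. We look for $\psi=e^{su}f(r)$ satisfying

$$
2sf'-(Ff')'+\mathcal Vf=\frac{2R}{r^2}\mathbf 1_{r>R}-\delta(r-R)\equiv j(r). \tag{22}
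$$

With $dr_*=dr/F$ and $f=e^{sr_*}Z$, this becomes

$$
(-\partial_{r_*}^2+s^2+F\mathcal V)Z=Fe^{-sr_*}j .
$$

The potential $F\mathcal V$ is positive and integrable in $r_*$. There are therefore homogeneous solutions $Z_\infty\sim e^{-sr_*}$ at infinity and $Z_H=e^{sr_*}\eta(r)$, with $\eta$ bounded and $\eta(2M)=1$. The equation

$$
\partial_{r_*}\!\left(e^{2sr_*}\partial_{r_*}\eta\right)=e^{2sr_*}F\mathcal V\eta
$$

shows that $\eta$ is positive and increasing. The Wronskian is $2s\eta(\infty)$, so

$$
f(r)=\frac{e^{sr_*}}{2s\eta(\infty)}\int Z_H(r_<)Z_\infty(r_>)\,e^{-s\tilde r_*}j(\tilde r)\,d\tilde r ,
$$

where $r_<$ and $r_>$ are the smaller and larger of $r$ and $\tilde r$. In particular,

$$
f(\infty)=\frac1{2s\eta(\infty)}\left(2R\int_R^\infty\frac{\eta\,dr}{r^2}-\eta(R)\right)\ge\frac{\eta(R)}{2s\eta(\infty)}>0 . \tag{23}
$$

*The interior.* For $r<R$, the function $\psi\propto e^{s(u+2r_*)}\eta(r)$ solves $L\psi=0$. It is smooth across the future horizon, since $\eta$ is the analytic Frobenius solution there. The standard reconstruction [22] gives a regular vacuum perturbation. Near $\mathcal T$ we put it in Bondi gauge, where it satisfies Eq. (19).

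*The matching.* Define $J$ and $U$ for $r>R$ by integrating $U'=\psi/r^3$ and the first of Eqs. (19), starting from their interior values. Equation (22) gives

$$
[f]=0,\qquad F[f']=1,\qquad (2s-F')[f']-F[f'']=\frac2R .
$$

Since $2s=F'(R)$, we obtain $[(rf)'']=R[f'']+2[f']=0$. Thus Eq. (21) holds. Moreover,

$$
[\mathcal E]=\frac{2e^{su}}\mu\left((2s-F')[f']-\frac FR[(rf)'']\right)=0 .
$$

In the exterior $r^2L\psi$ is independent of $r$, so Eq. (20) gives $\mathcal E'=0$. Hence $\mathcal E=0$, and all the main equations hold.

*The waveform.* For $r>R$, integrating Eq. (22) gives

$$
Ff'=\int_r^\infty e^{2s(r_*-\tilde r_*)}\left(\frac{2R}{\tilde r^2}-\mathcal Vf\right)d\tilde r .
$$

Repeated substitution and integration by parts yield an expansion of $f$ in $1/r$ to all orders, which Eq. (22) allows us to differentiate. It follows that $J$ and $U$ are smooth in $1/r$, with

$$
J=J_\infty(u)-\frac{2f(\infty)e^{su}}{\mu r}+O(r^{-3}).
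$$

At infinity, $\mathcal E=0$ reads $\partial_uJ_\infty+2U_\infty=0$, so one angular diffeomorphism removes both limits. The strain, and therefore $\Psi_4$, is a nonzero multiple of $e^{su}$ by Eq. (23).

*The gauge.* It remains to impose the GH and gauge boundary conditions. We solve the linearization of the system in Appendix B, with the interior perturbation as the variation of $\hat g$, switched on smoothly before $t=0$. This linear problem has a solution for all time. The resulting gauge transformation extends to the exterior by displacing the cones. It contributes no jumps and leaves the linearized $\Psi_4$ unchanged. ∎

For $R=650M$, the radius used in most runs of Ref. [4], the $e$-folding time is about $4.2\times10^5M$. Over their longest inspiral, about $1.5\times10^4M$, the mode would grow by only 4%. This is consistent with the stability they observed. At $R=50M$ the $e$-folding time is $2500M$, so the mode matters if CCM is used to shrink the Cauchy domain substantially.

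The damped scheme has no such mode. About any stationary solution without a mismatch, the linearization of Eq. (13) forces $\delta\Sigma=0$ for every mode with $\operatorname{Re}s>-\kappa$. By the linearized proof of Theorem 2, each such mode is a smooth vacuum perturbation of the full spacetime.

## VI. Conclusion

Returning two physical degrees of freedom suffices to make nonlinear CCM exact and locally well posed out to $\mathscr I^+$, provided the torsion is passed continuously. Matching $\Psi_0$ alone leaves a slowly growing interface mode. Equation (9) turns that growth into exact exponential decay.

These results are consistent with the weak hyperbolicity found in Refs. [5,6], which obstructs estimates without derivative loss in the usual norms. Equation (17) allows a loss. It does not accumulate through the feedback loop, because the interior is determined by the reference spacetime and the gauge problem, while the Bondi coordinates are constructed afterward.

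The results have several limits.

- Existence is local in time, and stability is measured relative to the reference spacetime. We do not exclude later caustics or growth of pure gauge modes.
- For the standard scheme with $r$ varying over the cuts, we prove that the exact solution exists, but not that it is unique. Equation (16) is the obstacle.
- We assume smooth, compatible, constraint-satisfying data. Theorem 1 controls solutions with an initial mismatch, but we have not proved their nonlinear existence. Practical characteristic data match only finitely many radial derivatives [4,23].
- All statements concern the continuum equations, with the worldtube at the Cauchy boundary. We have neither analyzed a discretization nor run a simulation.

A direct numerical test would be to seed a shear mismatch around a single black hole at a small worldtube radius. The predicted rates are $M/R^2$ for the standard scheme and $-\kappa$ for the damped scheme.

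## Appendix A: The energy estimate

The following estimate is a variant of the one in Ref. [11]. Let $\|Y\|_n$ be the sum of the $L^2(\mathcal B)$ norms of all spacetime derivatives of order at most $n$, at a fixed time. Let $\partial_\parallel$ denote the derivatives tangent to $\mathcal T$.

**Lemma 2.** *Let $P_1,\ldots,P_p$ be smooth linear maps near $\mathcal T$ with no common kernel. Suppose*

$$
|g^{\alpha\beta}\partial_\alpha\partial_\beta Y|\le c(|\partial Y|+|Y|)+f_{\mathcal B}.
$$

*For each $j$, suppose that either $|P_jl^\alpha\partial_\alpha Y|$ or $|P_j\partial_\parallel Y|$ is bounded throughout $\mathcal T$ by*

$$
c\Big(\sum_{i<j}|P_i\partial Y|+|Y|\Big)+f_{\mathcal T}.
$$

*Then*

$$
\|Y\|_1^2(t)\le c'\left(\|Y\|_1^2(0)+\int_0^t\left(\|f_{\mathcal B}\|^2_{L^2(\mathcal B)}+\|f_{\mathcal T}\|^2_{L^2(S_{t'})}\right)dt'\right).
$$

*The constant is uniform when the $C^1$ bounds and nondegeneracy of $g$ and the $P_j$ are uniform.*

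*Proof.* Let $\mathbf e_0=\xi/\sqrt F$, and let $\mathbf e_1$ be the outward unit normal of $\mathcal T$, so that $l\propto\mathbf e_0+\mathbf e_1$. For $y_\mu=P_j\partial_\mu Y$, form

$$
\Theta_{\mu\nu}=y_\mu\cdot y_\nu-\tfrac12g_{\mu\nu}\,y^\alpha\cdot y_\alpha .
$$

Contract it with one of the timelike vectors $\mathbf e_0\pm\frac12\mathbf e_1$. The energy entering through $\mathcal T$ has density

$$
\mathcal F_\pm=y_0\cdot y_1\pm\tfrac14\left(|y_0|^2+|y_1|^2-|y_S|^2\right),
$$

where $y_S$ is the angular part. With $|y|^2=|y_0|^2+|y_1|^2+|y_S|^2$,

$$
\mathcal F_+=\tfrac12|y_0+y_1|^2-\tfrac14|y|^2,\qquad
\mathcal F_-\le2\left(|y_0|^2+|y_S|^2\right)-\tfrac18|y|^2 .
$$

Choose the plus sign in the first alternative and the minus sign in the second. Add the currents with weights $\epsilon^j$. For small $\epsilon$, the negative terms absorb all the terms $|P_i\partial Y|^2$. The remaining flux is bounded by a multiple of $|Y|^2+f_{\mathcal T}^2$, and the trace inequality bounds the integral of $|Y|^2$ by a multiple of $\|Y\|_1^2$.

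Away from $\mathcal T$, patch this current to the usual energy current with a partition of unity. Its divergence is bounded by a multiple of $|\partial Y|^2+|Y|^2+f_{\mathcal B}^2$. The excision boundaries only remove energy. Adding $\|Y\|_0^2$ and applying Grönwall's inequality completes the proof. ∎

## Appendix B: Proof of Lemma 1

*Preparation.* Extend $\hat g$ smoothly, as a Lorentzian metric, across $\mathcal B_0\cup\mathcal N_0$ and into the excised regions, keeping the initial slice spacelike. Extend $H^\mu$ as well. The extension need not be vacuum. We construct the solution on the filled ball and then restrict it.

Solve the semilinear Cauchy problem $\Box_{\hat g}X^a=H^a$ with the given initial lapse and shift, and use the $X^a$ as coordinates on $\hat{\mathcal M}$. The identity map then solves Eq. (18). By admissibility, it satisfies the gauge boundary condition to infinite order at $t=0$.

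*An enlarged system.* Introduce independent variables $e^a_\mu$ for $\partial_\mu\phi^a$. Set $\Phi=(\phi,e)$ and

$$
g_{\mu\nu}=\hat g_{ab}(\phi)e^a_\mu e^b_\nu,\qquad
\Lambda^a=-g^{\alpha\beta}\hat\Gamma^a_{bc}e^b_\alpha e^c_\beta-H^\mu e^a_\mu .
$$

Equation (18) and its derivative give

$$
g^{\alpha\beta}\partial_\alpha\partial_\beta\phi=\Lambda,\qquad
g^{\alpha\beta}\partial_\alpha\partial_\beta e_\mu+(\partial_\mu g^{\alpha\beta})\partial_\alpha e_\beta=\partial_\mu\Lambda . \tag{B1}
$$

This is a wave system with principal coefficients depending on $\Phi$ and sources depending on $(x,\Phi,\partial\Phi)$.

Write $\omega_{\alpha\mu\rho}=\hat g_{ab}(\partial_\alpha e^a_\mu)e^b_\rho$. A subscript $l$ or $v$ denotes contraction with $l$ or with a vector $v$ tangent to $\mathcal T$. When $e=d\phi$, the gauge condition is

$$
\omega_{ll\rho}+\omega_{l\rho l}=G'_\rho\equiv G_\rho-l^\alpha l^\mu e^c_\alpha e^a_\mu e^b_\rho\,\partial_c\hat g_{ab},
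$$

and $\omega$ is symmetric in its first two indices. We therefore impose

$$
\begin{aligned}
&l^\alpha\partial_\alpha\phi=l^\alpha e_\alpha,\qquad \omega_{lll}=\tfrac12G'_l,\\
&\omega_{llv}=-\omega_{vll}+G'_v,\\
&\omega_{lv\rho}=\omega_{vl\rho}.
\end{aligned} \tag{B2}
$$

The three lines contain $5+3+12$ conditions. Since $l$ is transverse to $\mathcal T$, they prescribe $l^\alpha\partial_\alpha$ of all twenty unknowns. The derivatives on the right of each line involve only components prescribed in earlier lines. This is the hierarchy required by Lemma 2.

*Iteration.* We use the linear case of Theorem 1 in Ref. [11]. It concerns wave systems with a common smooth Lorentzian principal part on a compact domain with timelike boundary, subject to

$$
l^\alpha\partial_\alpha Y=c^\alpha\partial_\alpha Y+dY+G .
$$

If the matrices $c^\alpha$ are strictly triangular in a smooth local frame, smooth compatible data give a unique smooth solution.

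Start from the identity, $\Phi_0=(x^a,\delta^a_\mu)$. Define $\Phi_{n+1}$ by evaluating the coefficients and sources of Eqs. (B1) and (B2) at $\Phi_n$. Inductively, $Y_n=\Phi_n-\Phi_0$ vanishes to infinite order at $t=0$, so each linear problem has compatible data.

Assume $\sup_t\|Y_n\|_6\le1$. Then $Y_n=O(T)$ uniformly, so the causal character of the slices and boundary is preserved. Commute the problem for $Y_{n+1}$ with up to five vector fields tangent to $\mathcal T$.

- The interior commutators contain at most six derivatives of either iterate. Sobolev product estimates bound them in $L^2(\mathcal B)$ by $c(1+\|Y_{n+1}\|_6)$.
- The boundary commutators contain at most five derivatives. The trace inequality gives the same bound in $L^2(S_t)$.

Lemma 2 controls the commuted fields. Because $\mathcal T$ is noncharacteristic, the wave equation then gives the remaining normal derivatives successively. The lower-order terms in this step vanish initially and are bounded by integrating their time derivatives. We obtain

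$$
\|Y_{n+1}\|_6^2(t)\le c\int_0^t\left(1+\|Y_{n+1}\|_6^2\right)dt' ,
$$

which reproduces the assumed bound for small $T$.

The difference $Y_{n+1}-Y_n$ has interior and boundary sources bounded in $L^2$ by $c\|Y_n-Y_{n-1}\|_1$. Hence

$$
\sup_t\|Y_{n+1}-Y_n\|_1^2\le cT\sup_t\|Y_n-Y_{n-1}\|_1^2 .
$$

The iteration converges for small $T$. At orders above six, the product estimates are linear in the highest norm, so the limit is smooth on the same interval.

*Recovering $e=d\phi$.* Let $E_\mu=e_\mu-\partial_\mu\phi$. Subtracting the derivative of the first equation in (B1) from the second gives

$$
g^{\alpha\beta}\partial_\alpha\partial_\beta E_\mu+(\partial_\mu g^{\alpha\beta})\partial_\alpha E_\beta=0 ,
$$

with zero initial data. The first condition in Eq. (B2) is $l^\mu E_\mu=0$. Differentiating it along $\mathcal T$ and using the last condition, we find

$$
l^\mu v^\alpha\partial_\alpha E_\mu=-v(l^\mu)E_\mu,\qquad
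v^\mu l^\alpha\partial_\alpha E_\mu=-v(l^\mu)E_\mu .
$$

Lemma 2 applies, with its second alternative for the $l$ component and its first for the tangential components. Thus $E=0$, and $\phi$ solves the gauge problem.

*Uniqueness and stability.* Any smooth solution $\phi$ gives a solution $(\phi,d\phi)$ of Eqs. (B1) and (B2), with initial data fixed by Eq. (18). The difference of two such solutions satisfies Lemma 2 with no sources, and therefore vanishes.

If $\hat g$, $H^\mu$, and $G_\rho$ also differ, the additional sources are bounded by their differences and at most two derivatives of those differences. The same commutations give a Lipschitz estimate at every order, with a fixed loss. The preparatory steps have this property too, using a fixed bounded extension operator and the standard estimates for the semilinear Cauchy problem. ∎
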